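\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\newcommand{\Oh}{\mathcal{O}}

\title{Removing the logarithmic factors for the Fréchet distance in 1D in the imbalanced case}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Fréchet distance, time series, distance oracle}

\begin{document}
\maketitle

\begin{abstract}
Blank and Driemel showed that the continuous Fréchet distance of two 1-dimensional curves of complexity $n$ and $m=n^{\alpha}$ can be computed in $\Oh(n\log n+m^2\log^2 n)$ time. We improve this to $\Oh(n+m^2)$ for every fixed $\alpha\in(0,1)$ other than $1/2$. For $\alpha<1/2$ we obtain expected time $\Oh(n)$, which is optimal. For $\alpha>1/2$ we obtain deterministic time $\Oh(n^{2\alpha})$. For all $m\le n$, including $\alpha=1/2$, the expected time is $\Oh(n+m^2\log\log m)$. These bounds follow from an exact distance oracle. For $m=n^{\alpha}$ it answers queries in $\Oh(m^2\log\log n)$ time with linear space, or in $\Oh(m^2)$ time with $\Oh(n^{1+\varepsilon})$ space. The main tool is a decision algorithm that can be resumed when the distance parameter decreases, so that $\sqrt m$ decreasing parameters are tested for the price of one.
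\end{abstract}

\section{Introduction}
The algorithm of Alt and Godau~\cite{AG95} computes the Fréchet distance of two polygonal curves with $n$ and $m\le n$ vertices in $\Oh(nm\log n)$ time. For general curves, later work has saved only logarithmic factors. The current record, due to Chan and Hair~\cite{CH26}, is almost two such factors below $nm$. Bringmann~\cite{B14} proved that time $\Oh((nm)^{1-\varepsilon})$ is impossible in the plane for any polynomial relation between $n$ and $m$, unless the Strong Exponential Time Hypothesis (SETH) fails. Buchin, Ophelders and Speckmann~\cite{BOS19} proved the same on the line for $n=m$.

Blank and Driemel~\cite{BD24} discovered that the line behaves differently when $m$ is much smaller than $n$. Their algorithm takes $\Oh(n\log n+m^2\log^2 n)$ time, and to our knowledge this bound has not been improved. The discrete Fréchet distance admits no such algorithm under SETH, even with an approximation factor below~$2$~\cite{B26}.

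Every algorithm has to read its input, and the exponent of $m$ cannot be lowered under SETH. The natural target is therefore $\Oh(n+m^2)$. Three logarithms stand in the way. One comes from sorting the long curve, one from a range query in each of the $m^2$ steps of the decision algorithm, and one from a binary search for the distance. We reach the target for $m=n^\alpha$ and every fixed $\alpha\ne 1/2$. At $\alpha=1/2$ we miss it by a factor of $\log\log n$.

\subparagraph*{Signatures and visiting orders}
The key lemma of~\cite{BD24} characterizes the Fréchet distance in 1D through the signatures of Driemel, Krivošija and Sohler~\cite{DKS16} and the visiting orders of Bringmann, Driemel, Nusser and Psarros~\cite{BDNP22}. We need a variant whose witnesses can be compared across different distance parameters. It simplifies only the long curve, and it treats the ends of the curves by a separate condition. That condition is close to the absence of deadlocks in~\cite{BCDKNR25} and to the greedy matching of separated curves in~\cite{BK17}. We prove the variant from scratch and without assuming general position.

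\subparagraph*{Fréchet distance oracles}
An oracle stores a curve of complexity $n$ and reports its distance to query curves of complexity $m$. In fixed dimension $d$, Driemel and Har-Peled~\cite{DH13} obtain a constant-factor approximation with size $\Oh(n\log n)$, and Cheng and Huang~\cite{CH24} obtain exact answers with size $\Oh(nm)^{\mathrm{poly}(d,m)}$. The exact oracle of~\cite{BD24} for $d=1$ has size and preprocessing time $\Oh(n\log n)$. It decides whether the distance is at most $\delta$ in $\Oh(m^2\log n)$ time and computes the distance in $\Oh(m^2\log^2 n)$ time. We keep its idea of moving along the stored curve by successor queries.

\subparagraph*{From decision to optimization}
Gabow and Tarjan~\cite{GT88} speed up bottleneck problems in graphs by handling many thresholds in one pass. Chan and Hair~\cite{CH26} cut the binary search short and then use that most small blocks of the free space diagram have no critical value left. We cannot afford to look at the whole diagram, and we follow the first idea. Our decision algorithm maintains the topmost witness and pushes it down as the distance parameter decreases. As in the blocking flow algorithm of Dinic~\cite{D70}, a dead end is never entered again. The total work is then linear in the area swept, plus a small overhead for each parameter.

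\subparagraph*{Our Results}
All results concern the exact continuous Fréchet distance in 1D. We compute it in $\Oh(n+m^2\log\log m)$ expected time for all $m\le n$ (\cref{c:main}), and in $\Oh(m^2)$ deterministic time if $n\le m^{2-\varepsilon}$ (\cref{c:quadratic}). Randomization affects only the running time. For $m=n^\alpha$ with fixed $\alpha\in(0,1)$, the bounds compare as follows.

\begin{center}
\begin{tabular}{lll}
\hline
 & Blank and Driemel~\cite{BD24} & This paper\\
\hline
Time for $\alpha<1/2$ & $\Oh(n\log n)$ & $\Oh(n)$ expected\\
Time for $\alpha=1/2$ & $\Oh(n\log^2 n)$ & $\Oh(n\log\log n)$ expected\\
Time for $\alpha>1/2$ & $\Oh(n^{2\alpha}\log^2 n)$ & $\Oh(n^{2\alpha})$\\
Oracle size & $\Oh(n\log n)$ & $\Oh(n)$\\
Oracle query time & $\Oh(m^2\log^2 n)$ & $\Oh(m^2\log\log n)$\\
\hline
\end{tabular}
\end{center}

The oracle does not need to know $m$ in advance, and \cref{t:oracle} bounds its query time for every $m$. With size $\Oh(n^{1+\varepsilon})$ the factor $\log\log n$ disappears. A randomized version is built in linear time (\cref{t:sampled}). Decision queries take $\Oh(m\log n+m^2\log\log n)$ time in linear space, which is optimal for $4\le m\le\log n/\log\log n$ (\cref{t:decision,p:lower}). For nearly balanced inputs, with $n$ below roughly $m\log^2 m$, the algorithm of Chan and Hair remains faster than ours.

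\section{Preliminaries}
A \emph{time series} $P=\langle P(1),\dots,P(n)\rangle$ of complexity $n$ is a function $P\colon[1,n]\to\mathbb{R}$ that is linear between consecutive integers. We refer to the integers as its vertices and write $P[s,s']$ for its restriction to $[s,s']$. Throughout, $P$ and $Q$ have complexities $n\ge m\ge2$, and
\[f(s,t)=P(s)-Q(t).\]
In the rectangle $[1,n]\times[1,m]$, \emph{column} $s$ consists of the points with first coordinate $s$, and \emph{row} $t$ of those with second coordinate $t$. A path is \emph{monotone} if neither coordinate decreases along it. A \emph{traversal} is a monotone path from $(1,1)$ to $(n,m)$. The Fréchet distance $d_F(P,Q)$ is the smallest $\delta$ such that $|f|\le\delta$ on some traversal. We abbreviate it by $\delta^*$.

Deleting an inner vertex whose value lies weakly between those of its neighbours does not change $\delta^*$. We may therefore assume that every inner vertex of $Q$ is a strict local maximum or a strict local minimum. The terms local maximum and local minimum always refer to inner vertices.

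We use a real RAM with words of $\Theta(\log n)$ bits. Reals are only added, subtracted, halved and compared. A random word can be drawn in constant time. We write $\log x$ for $\max\{1,\log_2x\}$.

\subsection{Peaks, valleys and assignments}
The following vertices take the role of the signature vertices. They are the extrema whose topographic prominence exceeds $2\delta$.

\begin{definition}[$\delta$-peak, $\delta$-valley]
Let $\delta\ge0$, let $1<b<n$ be a vertex of $P$, and let $H_\delta(b)$ be the connected component of $\{s\mid P(s)\ge P(b)-2\delta\}$ that contains $b$. We call $b$ a \emph{$\delta$-peak} if $H_\delta(b)\ne[1,n]$ and $b$ is the first point at which $P$ attains its maximum over $H_\delta(b)$. A \emph{$\delta$-valley} is a $\delta$-peak of $-P$. The set of all $\delta$-peaks and $\delta$-valleys is $X_\delta$.
\end{definition}

\begin{lemma}\label{l:prominence}
In $\Oh(n)$ time one can compute numbers $\pi(b)$ for $1<b<n$ such that, for all $\delta\ge0$, we have $b\in X_\delta$ if and only if $\delta<\pi(b)$.
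\end{lemma}
\begin{proof}
Let $a$ be the last vertex before $b$ with $P(a)\ge P(b)$, and let $c$ be the first vertex after $b$ with $P(c)>P(b)$. Then $b$ is a $\delta$-peak exactly if $H_\delta(b)$ is not $[1,n]$ and contains neither $a$ nor $c$. This is equivalent to
\[2\delta<P(b)-\max\{\min P,\ \min P[a,b],\ \min P[b,c]\},\]
where a term is omitted if $a$ or $c$ does not exist. The usual stack scan for nearest larger values finds all values $\min P[a,b]$ in linear time, if each stack entry carries the minimum of $P$ since the entry below it. A backward scan finds all values $\min P[b,c]$. Do the same for $-P$, and let $\pi(b)$ be the larger of the two thresholds for $\delta$.
\end{proof}

\begin{lemma}\label{l:separation}
Let $b$ be a $\delta$-peak. Then $H_\delta(b)$ is disjoint from $H_\delta(b')$ for every other $\delta$-peak $b'$, and it contains no $\delta$-valley.
\end{lemma}
\begin{proof}
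Suppose that $H_\delta(b)$ and $H_\delta(b')$ meet and, say, $P(b)\ge P(b')$. Then $H_\delta(b)\subseteq H_\delta(b')$. As $b'$ is a maximum over the larger set, $P(b)=P(b')$. So the two sets are equal and $b=b'$.

Suppose that $c\in H_\delta(b)$ is a $\delta$-valley, and let $L$ be its component of $\{s\mid P(s)\le P(c)+2\delta\}$. On $H_\delta(b)$ we have $P\le P(b)\le P(c)+2\delta$, and on $L$ we have $P\ge P(c)\ge P(b)-2\delta$. Hence $L=H_\delta(b)$. This interval is not $[1,n]$. A point $s$ just outside it satisfies $P(c)+2\delta<P(s)<P(b)-2\delta\le P(c)$, a contradiction.
\end{proof}

For a given $\delta$, a point $s\in[1,n]$ \emph{serves} a local maximum $j$ of $Q$ if $P(s)\ge Q(j)-\delta$. It serves a local minimum $j$ if $P(s)\le Q(j)+\delta$. A subcurve of $P$ serves a sequence of inner vertices of $Q$ if it contains a non-decreasing sequence of points that serve them in order.

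\begin{definition}[$\delta$-assignment]\label{d:assignment}
Let $X_\delta=\{b_1<\dots<b_r\}$, $b_0=1$ and $b_{r+1}=n$. A \emph{$\delta$-assignment} maps each $b_k$ to a vertex $y_k$ of $Q$ such that $1=y_0\le y_1\le\dots\le y_{r+1}=m$ and
\begin{enumerate}[(a)]
\item $|P(b_k)-Q(y_k)|\le\delta$ for $k=1,\dots,r$, and
\item $P[b_k,b_{k+1}]$ serves the vertices strictly between $y_k$ and $y_{k+1}$, for $k=0,\dots,r$.
\end{enumerate}
\end{definition}

\begin{observation}\label{o:restriction}
If $\delta\le\delta'$, then $X_{\delta'}\subseteq X_\delta$, and every $\delta$-assignment restricts to a $\delta'$-assignment.
\end{observation}
Indeed, if $b_k$ is dropped and $y_k$ now has to be served, then $b_k$ serves it by~(a). All other vertices keep their serving points.

\begin{definition}[boundary condition]
The pair $(P,Q)$ has a \emph{$\delta$-start} if $\max P\le\max Q+\delta$ and for every vertex $j$ of $Q$ there is a vertex $i$ of $P$ with
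\[P(i)\le Q(j)+\delta\qquad\text{and}\qquad\max P[1,i]\le\max Q[1,j]+\delta.\]
The \emph{$\delta$-boundary condition} holds if $(P,Q)$ and $(-P,-Q)$ have a $\delta$-start, and the same is true after reversing both time series.
\end{definition}
The condition remains true when $\delta$ grows. The case $j=1$ shows that it implies $|f(1,1)|\le\delta$ and $|f(n,m)|\le\delta$.

\subsection{First Passage Problem}
A \emph{first passage query} consists of a vertex $i$ and a level $x\in\mathbb R$. It asks for the first vertex $i'\ge i$ with $P(i')\ge x$, if there is one. We use few distinct levels and many queries, so we allow each level to be \emph{prepared} once. The next lemma combines standard tools, and \cref{a:passage} gives the proof.

\begin{lemma}\label{l:passage}
There is a deterministic data structure that prepares a level in $\Oh(\log n)$ time and answers a first passage query for a prepared level in $\Oh(\tau)$ time, where either
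\begin{enumerate}[(a)]
\item the size and preprocessing time are $\Oh(n)$ and $\tau=\log\log n$, or
\item the size and preprocessing time are $\Oh(n^{1+\varepsilon})$, for any fixed $\varepsilon>0$, and $\tau=1$.
\end{enumerate}
The level $x$ is accessed only through comparisons $P(i)\ge x$ with vertices $i$.
\end{lemma}

\section{Key Lemma}
We show that assignments and the boundary condition characterize the Fréchet distance. An assignment yields a traversal that is controlled only in certain rows and columns, and we have to repair it elsewhere. The first lemma does this near the corner $(1,1)$.

\begin{lemma}\label{l:start}
Let $(P,Q)$ have a $\Delta$-start. For a vertex $j$ of $Q$, let $\sigma_j$ be the first point with $P(\sigma_j)\le\min Q[1,j]+\Delta$. Then there is a monotone polygonal path from $(1,1)$ to $(\sigma_j,j)$ on which $f\le\Delta$.
\end{lemma}
\begin{proof}
The points $\sigma_j$ exist, and $1=\sigma_1\le\sigma_2\le\cdots$. In column $\sigma_j$ we have $f\le\Delta$ up to row $j$. We use induction on $j$, the case $j=1$ being trivial. If $\sigma_j=\sigma_{j-1}$, extend the path for $j-1$ upwards. Otherwise $Q(j)<\min Q[1,j-1]$. Let $j'<j$ be a highest vertex of $Q[1,j]$. The vertex $i$ that the $\Delta$-start provides for $j$ satisfies $i\ge\sigma_j$, so $\max P[1,\sigma_j]\le Q(j')+\Delta$. Follow the path for $j-1$ until it reaches row $j'$, move right to column $\sigma_j$, and move up to row $j$.
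\end{proof}

Fix $0\le\delta<\Delta$. We call a traversal \emph{guarded} if it has a point with $f\le\Delta$, a \emph{guard}, in the column of every $\delta$-peak of $P$ and in the row of every local minimum of $Q$.

\begin{lemma}\label{l:repair}
Assume the $\delta$-boundary condition. Every guarded polygonal traversal $\gamma$ can be turned into a polygonal traversal with $f\le\Delta$ in finitely many steps. Each step replaces a subpath by a monotone path with the same endpoints on which $f\ge-\Delta$.
\end{lemma}
\begin{proof}
Call a point \emph{bad} if $f>\Delta$ there. We maintain that $\gamma$ is guarded and that all its bad points $(s,t)$ satisfy $P(s)\le h$, starting with $h=\max P$. We show how to replace $h$ by
\[h'=\max\bigl(\{h-2\Delta\}\cup\{P(i)\mid i\text{ is a vertex with }P(i)<h\}\bigr).\]
Since $\Delta>0$, we get $h<\min P$ after finitely many repetitions. Then no bad point is left.

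Let $U$ be the set of points $(s,t)$ of $\gamma$ with $P(s)>h-2\Delta$ and $Q(t)<h-\Delta$. It contains all bad points of $\gamma$ with $P(s)>h-2\Delta$. It is open in $\gamma$ and has finitely many components. Consider one component, and let its closure be the arc from $(s_1,t_1)$ to $(s_2,t_2)$. A point of $U$ with $P(s)>h$ would be bad, so there is none. Therefore
\[h-2\Delta\le P(s)\le h\quad\text{and}\quad Q(t)\le h-\Delta\qquad\text{on the box }[s_1,s_2]\times[t_1,t_2].\]
In particular $f\ge-\Delta$ on the box, so every monotone replacement of the arc is allowed.

Call an endpoint of the arc \emph{high} if $Q=h-\Delta$ there. The horizontal side of the box through a high endpoint has no bad point. Call an endpoint \emph{low} if it is not high and $P=h-2\Delta$ there. An endpoint of neither kind belongs to $U$, so it is the corresponding end of $\gamma$.
\begin{enumerate}
\item \emph{Both endpoints are high.} The minimum of $Q[t_1,t_2]$ is attained at a local minimum $j$ with $t_1<j<t_2$. Its guard $(s,j)$ lies on the arc. Replace the arc by the path that moves right to column $s$, up to row $t_2$, and right to column $s_2$. This path has no bad point.

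\item \emph{Exactly one endpoint is high.} We treat the case that it is $(s_2,t_2)$. The other case is symmetric and uses the $\delta$-start of the reversed time series.
\begin{enumerate}
\item If $(s_1,t_1)$ is low, move up to row $t_2$ and then right. The horizontal part has no bad point and meets all columns of the box. On the vertical part $P=h-2\Delta$, so in each row $f$ is at most its value at any old point of the arc. Thus no row or column is left without its guard, and all new bad points have $P(s)\le h'$.
\item Otherwise $(s_1,t_1)=(1,1)$. The minimum of $Q[1,t_2]$ is attained at a vertex $j<t_2$ that is $1$ or a local minimum. The arc has a point with $f\le\Delta$ in row $j$, namely $(1,1)$ or a guard. Hence $\sigma_j\le s_2$. Take the path of \cref{l:start} to $(\sigma_j,j)$, move up to row $t_2$, and move right to column $s_2$. This path has no bad point.
\end{enumerate}

\item \emph{Neither endpoint is high.} We keep the arc and show that $\max P[s_1,s_2]\le h'$. This maximum exceeds $h-2\Delta$. Let $b$ be the first point that attains it. If $b$ is $s_1$ or $s_2$, then that endpoint of the arc is not low, so it lies in $U$ and is an end of $\gamma$. In every case, then, $b$ is a vertex and all points of $\gamma$ in column $b$ lie in $U$.

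It remains to exclude $P(b)=h$. In that case all points of $\gamma$ in column $b$ are bad. The ends of $\gamma$ are not bad, so $1<b<n$. If neither endpoint is low, then $U=\gamma$ and $\max Q<h-\Delta=\max P-\Delta$, contrary to the boundary condition. So some endpoint is low. At a low endpoint $P=h-2\Delta<P(b)-2\delta$, and any other endpoint is an end of $\gamma$. Hence $H_\delta(b)\subseteq[s_1,s_2]$ and $H_\delta(b)\ne[1,n]$. Thus $b$ is a $\delta$-peak without a guard, a contradiction.
\end{enumerate}
A replacement meets the same rows and columns as the arc it replaces. So the replacements without bad points also keep $\gamma$ guarded. Treating all components of $U$ in this way establishes the invariant for $h'$.
\end{proof}

\begin{lemma}[Key Lemma]\label{l:key}
Let $\delta\ge0$. Then $d_F(P,Q)\le\delta$ if and only if the $\delta$-boundary condition holds and a $\delta$-assignment exists. In this case $|X_\delta|\le2m$.
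\end{lemma}
\begin{proof}
Let $\gamma$ be a traversal with $|f|\le\delta$. Clearly $\max P\le\max Q+\delta$. For a vertex $j$ of $Q$, pick $(s,j)\in\gamma$. Then $P(s)\le Q(j)+\delta$ and $\max P[1,s]\le\max Q[1,j]+\delta$. Both inequalities persist if we round $s$ to whichever of $\lfloor s\rfloor,\lceil s\rceil$ has the smaller value. So $(P,Q)$ has a $\delta$-start, and the boundary condition follows by symmetry.

For $k=1,\dots,r$ pick $(b_k,t_k)\in\gamma$, and put $t_0=y_0=1$ and $t_{r+1}=y_{r+1}=m$. If $b_k$ is a $\delta$-peak, let $y_k$ be whichever of $\lfloor t_k\rfloor,\lceil t_k\rceil$ has the larger value under $Q$. For a $\delta$-valley, take the smaller value. We argue for a peak $b_k$, as valleys are symmetric. Let $\gamma_k$ be the part of $\gamma$ in the rows between $t_k$ and $y_k$, both included. On $\gamma_k$ we have $Q\ge Q(t_k)\ge P(b_k)-\delta$ and hence $P\ge P(b_k)-2\delta$. Since $\gamma_k$ is connected, all its columns lie in $H_\delta(b_k)$. A point $(s,y_k)\in\gamma_k$ now gives
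\[P(b_k)-\delta\le Q(y_k)\le P(s)+\delta\le P(b_k)+\delta,\]
which is Property~(a).

If $k<r$ and $y_k>y_{k+1}$, then $t_k\le t_{k+1}<y_k$. This puts $(b_{k+1},t_{k+1})$ on $\gamma_k$ and $b_{k+1}$ in $H_\delta(b_k)$, contrary to \cref{l:separation}. So the $y_k$ are non-decreasing. A vertex $j$ with $y_k<j<y_{k+1}$ satisfies $t_k<j<t_{k+1}$. Hence the points at which $\gamma$ meets these rows give Property~(b). Finally, two $\delta$-peaks with the same row $y_k$ would have intersecting sets $H_\delta$. So there are at most $m$ peaks, and likewise at most $m$ valleys.

Conversely, assume the boundary condition, take a $\delta$-assignment, and fix any $\Delta>\delta$. Let $s_j$ be the serving points of Property~(b). The points $(b_k,y_k)$ and $(s_j,j)$ form a chain in the coordinatewise order, so joining them by segments gives a traversal. It is guarded both for $(P,Q)$ and for $(-P,-Q)$. Apply \cref{l:repair} to $(P,Q)$ to obtain $f\le\Delta$ everywhere. Each replacement has $-f\le\Delta$ and meets the same rows and columns as the old subpath, so the traversal stays guarded for $(-P,-Q)$. Now apply \cref{l:repair} to $(-P,-Q)$. This gives $f\ge-\Delta$ everywhere and inserts only points with $f\le\Delta$. Thus $d_F(P,Q)\le\Delta$ for every $\Delta>\delta$.
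\end{proof}

\section{Fréchet Distance Oracle}\label{s:oracle}

\subparagraph*{The Data Structure.}
We store the structure of \cref{l:passage} for $P$ and for $-P$, the minima and maxima of all prefixes and suffixes of $P$, and a binary max-heap of the values $\pi(b)$. With variant~(a) of \cref{l:passage}, all of this takes $\Oh(n)$ time and space.

Given a query $Q$, let $B$ be the set of the $2m$ inner vertices of $P$ with the largest values of $\pi$, or of all inner vertices if there are fewer. Let $\pi_0$ be the largest value of $\pi$ outside $B$, or $0$ if there is none. A best-first search of the heap finds $\pi_0$ and $B$ in $\Oh(m\log m)$ time, and we sort $B$ by position. If $0\le\delta<\pi_0$, then $|X_\delta|>2m$ and hence $\delta<\delta^*$. If $\delta\ge\pi_0$, then $X_\delta\subseteq B$.

\subsection{Decision Algorithm}
Fix $\delta\ge0$ and use the notation of \cref{d:assignment}. For vertices $a\le c$ of $Q$, let $R_k(a,c)$ be the largest $z\in\{a,\dots,c\}$ such that $P[b_k,b_{k+1}]$ serves the vertices strictly between $a$ and $z$.

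We compute $R_k(a,c)$ by a greedy \emph{scan}. It starts at $s=b_k$. For $j=a+1,\dots,c-1$, it advances $s$ to the first point that serves $j$, and it stops if there is no such point up to $b_{k+1}$. The point $s$ is represented by $\lceil s\rceil$ and $P(s)$. If $j$ is a local maximum and $P(s)\ge Q(j)-\delta$, then $s$ stays. If $P(s)<Q(j)-\delta$, a first passage query finds the first vertex $i\ge\lceil s\rceil$ with $P(i)\ge Q(j)-\delta$. The new point has ceiling $i$ and value $Q(j)-\delta$. Local minima are symmetric. Once the $\Oh(m)$ levels are prepared, a scan with result $z$ takes $\Oh((z-a+1)\tau)$ time.

\subparagraph*{The Query Algorithm.}
A \emph{ceiling} for $\delta$ is a vector $(y_1,\dots,y_r)\in\{1,\dots,m\}^r$ that is coordinatewise at least every $\delta$-assignment. It need not be monotone. The vector $(m,\dots,m)$ is always a ceiling. \Cref{alg:lower} lowers a given ceiling until it is an assignment. The variable $a_k$ remembers where the last scan with index $k$ started.

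\begin{algorithm}
\caption{Lowering a ceiling $(y_1,\dots,y_r)$ for $\delta$}\label{alg:lower}
\lIf{$\delta<\pi_0$ or the $\delta$-boundary condition fails}{reject}
Set $y_0=1$, $y_{r+1}=m$, $a_0=\dots=a_r=\infty$ and $k=0$\;
\While{$k\le r$}{
  \eIf{$k\ge1$ and $(y_k>y_{k+1}$ or $|P(b_k)-Q(y_k)|>\delta)$}{
    Set $y_k=y_k-1$\label{li:down}\;
    \lIf{$y_k=0$}{reject}
    Set $k=k-1$\;
  }{
    \If{$y_k\ne a_k$}{Set $a_k=y_k$ and $y_{k+1}=R_k(y_k,y_{k+1})$\label{li:scan}\;}
    \lIf{$y_{r+1}<m$}{reject}
    Set $k=k+1$\;
  }
}
Accept and return $y$\;
\end{algorithm}

\begin{lemma}\label{l:correct}
\Cref{alg:lower} accepts if and only if $\delta\ge\delta^*$. If it accepts, it returns a $\delta$-assignment that is coordinatewise at least all others.
\end{lemma}
\begin{proof}
Let $y^*$ be any $\delta$-assignment. We claim that $y^*\le y$ holds throughout. Before Line~\ref{li:down}, the equality $y_k^*=y_k$ would contradict $y_k^*\le y_{k+1}^*\le y_{k+1}$ or Property~(a). Before Line~\ref{li:scan}, either $y^*_{k+1}\le y_k$, or the vertices strictly between $y_k$ and $y^*_{k+1}$ are among those strictly between $y^*_k$ and $y^*_{k+1}$. In both cases $y^*_{k+1}\le R_k(y_k,y_{k+1})$. This proves the claim. A rejection inside the loop therefore means that no $\delta$-assignment exists. By \cref{l:key}, all rejections are correct.

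Call an index $l$ \emph{satisfied} if $y_l\le y_{l+1}$ and the properties of \cref{d:assignment} hold for $l$. Whenever the loop condition is evaluated, all indices $l<k$ are satisfied. Indeed, the first branch can affect only the indices $k-1$ and $k$, and it moves to $k-1$. The second branch affects no index below $k$, and it leaves $k$ satisfied. This also holds if the scan is skipped, since then $y_k$ is unchanged and $y_{k+1}$ has not grown since the last scan with index $k$. So on acceptance $y$ is a $\delta$-assignment, and $\delta\ge\delta^*$ by \cref{l:key}. Termination follows from the next lemma.
\end{proof}

\begin{lemma}\label{l:time}
Let $D$ be the total decrease of $y_1+\dots+y_{r+1}$ up to the end of some iteration. The time spent up to then is $\Oh(m\log n+\tau D)$. Moreover, $D\le3m^2$.
\end{lemma}
\begin{proof}
To check a $\delta$-start, it suffices to try for each $j$ the first vertex $i$ with $P(i)\le Q(j)+\delta$. It is found by binary search in the prefix minima. So the boundary condition takes $\Oh(m\log n)$ time, as does preparing the levels. Since $r\le 2m$, we have $D\le(2m+1)m\le3m^2$. The first branch is taken at most $D$ times, and hence the second at most $D+r+1$ times. It remains to bound the total \emph{length} of the scans, where a scan that starts at $a$ and returns $z$ has length $z-a$.

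Consider a scan from $a$ to $z$ with index $k$ that is not the first with this index. Let the previous one have started at $a'>a$. After that scan, Line~\ref{li:scan} can change $y_k$ only once the loop has moved from index $k$ to $k-1$. This move executes Line~\ref{li:down} for $k$. So the first decrease of $y_k$ after the previous scan happened in Line~\ref{li:down}. Since $|P(b_k)-Q(a')|\le\delta$, the reason was $a'>y_{k+1}$. Thus $z<a'$, and the length is less than $a'-a$, the decrease of $y_k$ between the two scans. These lengths sum to at most $D$.

The first scans have indices $0,\dots,l$ for some $l$ and occur in this order. Let the one with index $k$ go from $a^0_k$ to $z^0_k$. Then $z^0_k$ and $a^0_{k+1}$ are an earlier and a later value of $y_{k+1}$. Therefore
\[\sum_{k=0}^{l}(z^0_k-a^0_k)=z^0_l-a^0_0+\sum_{k=0}^{l-1}(z^0_k-a^0_{k+1})\le m+D.\]
The loop thus takes $\Oh((m+D)\tau)$ time, and $\tau\le\log n$.
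\end{proof}

Starting from the ceiling $(m,\dots,m)$, we obtain the following.

\begin{theorem}\label{t:decision}
A time series $P$ of complexity $n$ can be preprocessed deterministically in $\Oh(n)$ time and space so that, for any $\delta\ge0$ and any time series $Q$ of complexity $m\le n$, one can decide whether $d_F(P,Q)\le\delta$ in $\Oh(m\log n+m^2\log\log n)$ time.
\end{theorem}

No amount of preprocessing removes the first term. The proof is in \cref{a:lower}.

\begin{proposition}\label{p:lower}
For $4\le m\le\sqrt n$, every deterministic data structure for these decision queries needs $\Omega(m\log n)$ query time in the worst case.
\end{proposition}

\subsection{Searching the critical values}\label{s:search}
The \emph{critical values} are the non-negative numbers among
\begin{enumerate}[(i)]
\item $0$, $\pi_0$ and $\pi(b)$ for $b\in B$,
\item $(Q(j)-Q(j'))/2$ for vertices $j,j'$ of $Q$, and
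\item $\pm(P(i)-Q(j))$ for vertices $i$ of $P$ and $j$ of $Q$. We say that these \emph{belong to} $i$.
\end{enumerate}
\Cref{alg:lower}, including the computation of $X_\delta$, depends on $\delta$ only through comparisons $\delta\ge c$, where $c$ is critical or negative. For the scans, this holds because $P(s)$ always has the form $P(b_k)$ or $Q(j')\pm\delta$. The algorithm therefore behaves identically for $\delta^*$ and for the largest critical value not exceeding $\delta^*$. Hence $\delta^*$ is critical.

For $\delta\ge\delta^*$, let $Y(\delta)\in\{1,\dots,m\}^B$ be the assignment of \cref{l:correct} on $X_\delta$, and $m$ on the rest of $B$. Put $Y(\infty)=(m,\dots,m)$, and let $\Phi(\delta)$ be the sum of the entries of $Y(\delta)$. If $u\ge\delta^*$ and $\delta\le u$, then $Y(u)$ provides a ceiling for $\delta$ by \cref{o:restriction}. In particular, $\Phi$ is non-decreasing on $[\delta^*,\infty]$. Its values lie in $[0,2m^2]$.

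The search maintains a \emph{state}, consisting of a value $u\ge\delta^*$ and the vector $Y(u)$. Initially $u=\infty$. A \emph{test} of $\delta<u$ with \emph{budget} $A$ runs \cref{alg:lower} on a copy of $Y(u)$ and aborts as soon as $D>A$. By \cref{l:correct,l:time}, there are two outcomes.
\begin{itemize}
\item The test \emph{succeeds} if the algorithm accepts. The state then becomes $(\delta,Y(\delta))$. The time is $\Oh(m\log n)$ plus $\Oh(\tau)$ for each unit of $D=\Phi(u)-\Phi(\delta)$. We call the second part the \emph{lowering cost}. Over a whole query it sums to $\Oh(\tau m^2)$.
\item Otherwise the test \emph{fails} and the state is unchanged. The time is $\Oh(m\log n+\tau A)$, since one iteration raises $D$ by at most $m$. A failure implies
\begin{equation}\label{e:failure}
\delta<\delta^*\qquad\text{or}\qquad\Phi(u)-\Phi(\delta)>A.
\end{equation}
\end{itemize}
Successes are thus cheap, and we arrange the search so that failures are rare. For a set $S$ of vertices of $P$, let $C(S)$ consist of the critical values of types (i) and (ii) and those that belong to vertices in $S$.

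\begin{lemma}\label{l:narrow}
Let the values of the vertices in $S$ be given in $\Oh(1)$ sorted arrays, and let $2\le K\le n$ be an integer. From any state, tests with budget $A$ lead to a state $u$ such that the largest element of $C(S)$ below $u$, if there is one, has failed one of these tests. Apart from the lowering cost, this takes $\Oh((\tau A+Km\log n)\log_Kn)$ time.
\end{lemma}
\begin{proof}
Sort the values of $Q$ and those of type~(i). Then $C(S)$ is the set of non-negative entries of $g=\Oh(m)$ sorted arrays with constant access time, $\Oh(1)$ of them for each vertex $j$ of $Q$. Let $\lambda$ be the last value that failed, initially $-\infty$. A non-negative entry is \emph{active} if it lies in the open interval $(\lambda,u)$. We work in rounds until no entry is active.

A round first finds the active part of each array by binary search. Let $N$ be the number of active entries. We choose $\Oh(K)$ of them that cut $(\lambda,u)$ into open gaps with at most $N/K$ active entries each. If $N<2gK$, sort the active entries and choose every $\lceil N/K\rceil$-th. Otherwise let $e=\lfloor N/(2gK)\rfloor$ and mark every $e$-th active entry of each array. Sort the $\Oh(gK)$ marks and choose every $g$-th. Then a gap contains fewer than $g$ marks. An array with $x$ marks in the gap has fewer than $(x+1)e$ active entries there. So the gap contains fewer than $2ge\le N/K$ active entries. In both cases the choice takes $\Oh(Km\log n)$ time.

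Now test the distinct chosen values in decreasing order, and stop at the first failure. The new interval $(\lambda,u)$ is one of the gaps. The round has $\Oh(K)$ successes and at most one failure. Initially $N=\Oh(nm)$, so there are $\Oh(\log_Kn)$ rounds.
\end{proof}

\begin{theorem}\label{t:oracle}
For a time series $P$ of complexity $n$ there is a deterministic data structure that computes $d_F(P,Q)$ for any time series $Q$ of complexity $m\le n$ in time
\[\Oh\bigl((\tau m^2+Km\log n)\log_Kn\bigr),\]
where the integer $2\le K\le n$ may be chosen with the query, and either
\begin{enumerate}[(a)]
\item the size is $\Oh(n)$, the preprocessing time is $\Oh(n\log n)$ and $\tau=\log\log n$, or
\item the size and preprocessing time are $\Oh(n^{1+\varepsilon})$, for any fixed $\varepsilon>0$, and $\tau=1$.
\end{enumerate}
In particular, the query time is $\Oh(\tau m^2\log_mn)$ for $m\ge\log^2n$, and $\Oh(\tau m^2\log n+m\log^2n)$ for all $m$.
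\end{theorem}
\begin{proof}
Add the sorted vertex values of $P$ to the data structure. Apply \cref{l:narrow} to the set of all vertices with $A=3m^2$. By~\eqref{e:failure}, only values below $\delta^*$ fail. So for the final state $u\ge\delta^*$, all critical values below $u$ are below $\delta^*$. Since $\delta^*$ is critical, $u=\delta^*$. The last two bounds follow with $K=\lceil\sqrt m\,\rceil$ and $K=2$.
\end{proof}

\begin{corollary}\label{c:quadratic}
Fix $\varepsilon>0$. If $m\le n\le m^{2-\varepsilon}$, the Fréchet distance of two time series of complexities $n$ and $m$ can be computed deterministically in $\Oh(m^2)$ time.
\end{corollary}
\begin{proof}
Use \cref{t:oracle}(b) with $\varepsilon/2$. Then $n^{1+\varepsilon/2}\le m^2$ and $\log_mn\le2$.
\end{proof}

\section{Fréchet Distance Oracle with Linear Preprocessing Time}
The only part of the preprocessing in \cref{t:oracle}(a) that takes more than linear time is sorting the values of $P$. We now sort only a random sample. The few other vertices that matter are discovered during the query. Each discovery restarts the search, and a reduced budget keeps the restarts cheap.

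\begin{theorem}\label{t:sampled}
A time series $P$ of complexity $n$ can be preprocessed in $\Oh(n)$ expected time into a data structure of size $\Oh(n)$ with the following property. For every fixed time series $Q$ of complexity $m\le n$ and every integer $2\le K\le n$, it computes $d_F(P,Q)$ in expected time
\[\Oh\bigl((m^2\log\log n+Km\log^2n)\log_Kn\bigr).\]
The answer is always correct.
\end{theorem}
\begin{proof}
Build the data structure of \cref{t:decision}, so that $\tau=\log\log n$. Let $p=\Theta(1/\log n)$ be a power of $1/2$. Let $S_0$ contain each vertex of $P$ independently with probability $p$. Sorting the values of $S_0$ takes $\Oh(n)$ expected time.

A query first applies \cref{l:narrow} to $S_0$ with budget $3m^2$. This gives a state $u_0$ such that $[\delta^*,u_0)$ contains no element of $C(S_0)$. Call a vertex of $P$ \emph{hidden} if a critical value in $[\delta^*,u_0)$ belongs to it, and let $Z$ be the number of hidden vertices. For a vertex $i$, let $c_i$ be the smallest critical value that belongs to $i$ and is at least $\delta^*$, or $\infty$ if there is none. Order the vertices by $c_i$, breaking ties by position. This order does not depend on the sample. Hidden vertices have $c_i<u_0$ and sampled vertices have $c_i\ge u_0$. So $Z\ge x$ requires that none of the first $x$ vertices is sampled. Hence $\Pr[Z\ge x]\le(1-p)^x$, which gives $\mathbb E[Z]=\Oh(\log n)$ and $\mathbb E[Z^2]=\Oh(\log^2n)$.

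Now put $S=S_0$ and $A=\lceil m^2/\log n\rceil$, and repeat the following \emph{phase}.
\begin{enumerate}[Step (A)]
\item Apply \cref{l:narrow} to $S$ with budget $A$, and let $u$ be the resulting state. If $u=0$, return $0$. Otherwise let $\lambda\ge0$ be the largest element of $C(S)$ below $u$.
\item Run \cref{alg:lower} from $Y(u)$ without a budget, answering every comparison $\delta\ge c$ by the truth value of $u>c$. If it rejects, return $u$.
\item Otherwise let $v$ be the largest critical value below $u$ that occurred in a comparison, or $0$ if there is none. Change the state to $v$ and the returned assignment. If $v>\lambda$, add to $S$ the vertex of $P$ that occurred in the comparison with $v$.
\end{enumerate}
The run in Step~(B) is the run for the largest critical value below $u$. If it rejects, then $\delta^*=u$, because $\delta^*$ is critical. The run is also identical to the run for $\delta=v$. So if it accepts, then $v\ge\delta^*$ and it returns $Y(v)$. The new state is therefore valid, and the answer is correct.

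We count the phases that reach Step~(C). Suppose that $v>\lambda$. Then $v\notin C(S)$, so $v$ is of type~(iii) and belongs to a vertex outside $S$. This vertex is hidden, as $\delta^*\le v<u\le u_0$. So this case occurs at most $Z$ times. Now suppose that $v\le\lambda$. Then $\lambda\ge\delta^*$. The value $\lambda$ failed a test from some state $u'$ of this phase, so~\eqref{e:failure} gives
\[\Phi(u')-\Phi(v)\ge\Phi(u')-\Phi(\lambda)>A.\]
This case occurs at most $2m^2/A\le2\log n$ times. The expected number of phases is thus $\Oh(\log n)$.

Apart from the lowering cost and the final rejecting run, a phase takes $\Oh((\tau A+Km\log n)\log_Kn)$ time. The two exceptions cost $\Oh(\tau m^2+m\log n)$ in total. The values of $S\setminus S_0$ are kept in a second sorted array, at a total cost of $\Oh(Z^2)$. Adding the initial application of \cref{l:narrow} gives the stated bound.
\end{proof}

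\begin{corollary}\label{c:main}
The Fréchet distance of two time series of complexities $n\ge m$ can be computed in $\Oh(n+m^2\log\log m)$ expected time. For $m=n^\alpha$ with fixed $\alpha\in(0,1)$, it can be computed in $\Oh(n)$ expected time if $\alpha<1/2$, in $\Oh(n\log\log n)$ expected time if $\alpha=1/2$, and in $\Oh(n^{2\alpha})$ deterministic time if $\alpha>1/2$.
\end{corollary}
\begin{proof}
Apply \cref{t:sampled}. If $m\le n^{1/3}$, the choice $K=2$ gives expected query time $\Oh(n)$. Otherwise take $K=\lceil\sqrt m\,\rceil$. Then $\log_Kn=\Oh(1)$, $Km\log^2n=\Oh(m^2)$ and $\log\log n=\Oh(\log\log m)$. The case $\alpha>1/2$ is \cref{c:quadratic}.
\end{proof}

\section{Conclusions}
For $m=n^\alpha$ and every fixed $\alpha\in(0,1)$ other than $1/2$, the Fréchet distance in 1D can be computed in $\Oh(n+m^2)$ time. This is optimal for $\alpha<1/2$. For $\alpha>1/2$ the exponent is optimal under SETH, by padding the instances of~\cite{BOS19}.

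We have not proved the bound $\Oh(n+m^2)$ for $n$ between $m^{2-o(1)}$ and $m^2\log\log m$. The remaining factor of at most $\log\log m$ is the cost of a first passage query in linear space. Two further questions are whether linear time for $\alpha<1/2$ is possible without randomization, and whether the factor $\log_mn$ in the query time can be removed when $m=n^{o(1)}$.

\appendix

\section{Proof of \cref{l:passage}}\label{a:passage}
We use the dictionaries of Hagerup, Miltersen and Pagh~\cite{HMP01}. They store $k$ keys from a universe of size $k^{\Oh(1)}$, with associated data, in $\Oh(k)$ space. They are built deterministically in $\Oh(k\log k)$ time and answer lookups in constant time.

\begin{proof}[Proof of \cref{l:passage}]
First consider a family of non-empty subsets of $\{1,\dots,N\}$ whose total size $k$ is between $N$ and $N^{\Oh(1)}$. We answer successor queries in these sets with Willard's tries~\cite{W83}. For a parameter $\kappa=\Oh(\log N)$, write numbers with $\kappa$ digits in a base that is a power of two of size $\Oh(N^{1/\kappa})$. For each set, store all proper prefixes of its elements, tagged with the set and the prefix length, in a common dictionary. Each stored prefix has a table. For every digit, the table lists the smallest element of the set that is at least the number formed by the prefix, that digit and trailing zeros. To find the smallest element that is at least $x$, find the longest stored prefix of $x$ by binary search on its length, and look up the next digit of $x$. This takes $\Oh(\log\kappa)$ time. The construction takes $\Oh(k\kappa(N^{1/\kappa}+\log N))$ time and space.

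Next consider first passage queries in an array of $N$ reals. Sort the entries and replace them by their ranks. Preparing a level is then a binary search for the smallest rank whose value reaches the level. In any sequence, the first entry of rank at least $x$ is found by a successor query among the strict prefix maxima. Build a balanced binary tree on the array. We support such queries for the subarray of every node. For every position $i$, we also support them for the sequence of the maxima of the $\Oh(\log N)$ nodes that partition $\{i,\dots,N\}$. The total size of these sets is $\Oh(N\log N)$. A first passage query takes one successor query to find the right node and one to search within it. The query time is $\Oh(\log\kappa)$, and the construction takes $\Oh(N^{1+1/\kappa}\log^3N)$ time and space. With $N=n$ and $\kappa=\lceil2/\varepsilon\rceil$ this gives~(b).

For~(a), split the vertices of $P$ into blocks of $\lceil\log^3n\rceil$ consecutive vertices. Apply the above with $\kappa=\lceil\log N\rceil$ to the array of the $N$ block maxima, at cost $\Oh(N\log^3N)=\Oh(n)$. On each block, build a balanced tree that stores subtree maxima. It answers first passage queries within the block in $\Oh(\log\log n)$ time. A query searches the rest of its own block. If necessary, it then finds the first later block whose maximum reaches the level and searches that block.
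\end{proof}

\section{Proof of \cref{p:lower}}\label{a:lower}
Ben-Or~\cite{BO83} proved that an algebraic computation tree that decides membership in a set $W\subseteq\mathbb R^g$ with $M$ connected components has depth $\Omega(\log M)-\Oh(g)$.

\begin{proof}[Proof of \cref{p:lower}]
Let $N=\lfloor n/2\rfloor-1$ and $g=\lfloor m/2\rfloor-1$. For $x\in\mathbb R^g$ put
\begin{align*}
P&=\langle0,\ 11,10,\ 21,20,\ \dots,\ 10N+1,10N,\ 10N+10\rangle,\\
Q_x&=\langle0,\ x_1+2,x_1-1,\ \dots,\ x_g+2,x_g-1,\ 10N+10\rangle,
\end{align*}
repeating the last vertex if $n$ or $m$ is odd. Let $W=\{x\mid d_F(P,Q_x)\le1\}$.

If $x\in W$, then for each $l$ there are $s\le s'$ with $P(s)\ge x_l+1$ and $P(s')\le x_l$. This forces $x_l\in\{10,20,\dots,10N\}$, so $W$ is finite. Conversely, every strictly increasing tuple of such values lies in $W$. To see this, match each descending edge of $Q_x$ linearly to the corresponding descending edge of $P$. For every other descent of $P$, let $Q_x$ wait at $10i$ while $P$ moves from $10i$ to $10i+1$ and back. Match the remaining ascending pieces linearly. So $W$ has at least $\binom Ng\ge(N/g)^g$ components.

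With $P$ and its data structure fixed, the query algorithm unfolds into an algebraic computation tree for $W$. Its depth is at most a constant times the query time, plus $\Oh(g)$. The query time is therefore $\Omega(g\log(N/g))-\Oh(g)=\Omega(m\log n)$.
\end{proof}

\end{document}
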